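\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\title{Heapsort on a randomly labeled tree: the linear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heapsort first removes the inversions from a labeled complete binary tree and then takes the resulting heap apart. The first phase is well understood. For the second, the average cost has been known only up to $O(n)$, and the linear term has been estimated by experiment. We prove a law of large numbers for the positions at which the sifted keys come to rest, and we approximate the limit by explicit finite systems of differential equations. It follows that the number of promotions is $n\lg n-n\beta(\lg n)+o(n)$, in mean and in probability, where $\beta$ is continuous and has period one. We obtain similar expansions for the number of comparisons in standard and in bottom-up heapsort. The proof reveals the keys in decreasing order instead of following the algorithm in time.

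\medskip\noindent\textbf{MSC classes:} 60C05, 68W40, 68P10
\end{abstract}

\section{Introduction}

\subsection{Inversions and heaps}

An inversion in a labeled rooted tree is a pair of nodes, one an ancestor of the other, whose labels are in the wrong order. Let $z_x$ be the size of the subtree rooted at $x$. Cai, Holmgren, Janson, Johansson and Skerman \cite{CHJJS} based their limit theorems for inversions on the following fact: under a uniform labeling, the number of inversions is a sum of independent variables, uniform on $\{0,\dots,z_x-1\}$. In particular, the number of labelings without inversions is given by the classical hook formula
\begin{equation}\label{hook}
 n!\Big/\prod_x z_x ,
\end{equation}
which also holds for forests.

A main reason for studying inversions is the analysis of sorting; for Shellsort, see \cite{JK} and the recent paper \cite{DW}. The classical sorting algorithm that works on a labeled tree is heapsort \cite{Wi,Fl}. Let $T_n$ be the binary tree on the nodes $1,\dots,n$ in which $x$ has parent $p(x)=\floor{x/2}$. We call the labels \emph{keys}. A \emph{heap} is a labeling of $T_n$ by $1,\dots,n$ in which keys decrease away from the root. The first phase of heapsort turns a uniform labeling into a uniform heap $H_n$. Its cost is linear and is known precisely \cite[Section 5.2.3]{Kn}, \cite{Do}.

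The second phase, the \emph{selection phase}, consists of steps $m=n,n-1,\dots,2$. Step $m$ starts from a heap $H_m$ on $T_m$. It outputs the key $m$ from the root, deletes node $m$, and moves the key $K_m$ of that node to the root. It then exchanges $K_m$ with its larger child for as long as it has a larger child. The result is a heap $H_{m-1}$, and we write $w_m$ for the node at which $K_m$ comes to rest. (Step 1 outputs the last key.) With $\lg=\log_2$, put
\[
 \sA_n=\#\{m: 2w_m<m\},\qquad \sB_n=\sum_{m=2}^n\floor{\lg w_m}.
\]
Thus $\sA_n$ counts the steps that end at an internal node, and $\sB_n$ counts the promotions of keys. Let $\sC_n$ be the number of comparisons in this phase for the standard implementation, which makes two per level. Let $\sC_n^*$ be the number for bottom-up heapsort \cite{We}, which follows larger children to a leaf and then climbs back to $w_m$.

The heaps $H_m$ are not uniform, and the independence that makes the first phase tractable is lost. The leading term of the average cost was found by Schaffer and Sedgewick \cite{SS}. Versions of their counting argument give $\E\sB_n=n\lg n+O(n)$; see also \cite{BFF} and Munro's proof in \cite[Chapter 6]{LV}. Knuth \cite[Section 5.2.3]{Kn} reports the empirical values
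\[
 \E\sA_n\approx0.152\,n,\qquad \E\sB_n\approx n\lg n-2.61\,n,
\]
and points out that they have no adequate theoretical explanation. Wegener \cite{We} conjectured from experiments that bottom-up heapsort makes $n\lg n+d(n)n$ comparisons on average, with $d(n)$ oscillating between about $0.34$ and $0.39$. To our knowledge, none of these linear terms has been shown to exist.

\subsection{The selection phase for a random heap}

\begin{theorem}\label{thm:cost}
Let $H_n$ be a uniform heap. There are constants $\alpha,\gamma$ and a continuous function $\beta$ of period $1$ such that
\begin{align*}
 \sA_n&=\alpha n+o(n), &
 \sC_n&=2n\lg n-2n\bigl(\beta(\lg n)-\alpha\bigr)+o(n),\\
 \sB_n&=n\lg n-n\beta(\lg n)+o(n), &
 \sC^*_n&=n\lg n-n\bigl(\beta(\lg n)-1-2\gamma\bigr)+o(n).
\end{align*}
The error terms are $o(n)$ in $L^1$. Hence the expansions hold for the expectations and in probability.
\end{theorem}

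All three coefficients come from one limit law.

\begin{theorem}\label{thm:lln}
There is a random vector $(X,Y)$ in $[0,1]^2$ such that, for every continuous function $g$,
\begin{equation}\label{lln}
 \frac1n\sum_{m=2}^n g\Bigl(\frac mn,\frac{w_m}n\Bigr)\longrightarrow\E g(X,Y)\qquad\text{in }L^1 .
\end{equation}
The measures $\nu_{r,j}$ defined in \eqref{nu} by a finite system of ordinary differential equations satisfy
$\lim_{r\to\infty}\limsup_{j\to\infty}|\nu_{r,j}(g)-\E g(X,Y)|=0$.
\end{theorem}

We shall see that $\E\log(1/Y)<\infty$ and that
\begin{equation}\label{constants}
 \alpha=\P(2Y<X),\qquad \gamma=\E\floor{\lg(X/Y)},\qquad \beta(t)=t-\E\floor{t+\lg Y}.
\end{equation}

\begin{remark}
The limit \eqref{lln} holds along all $n$, wherever $n$ lies between two powers of $2$. So Knuth's $0.152$ estimates a true constant. Any oscillation in the other three costs comes from the floor in \eqref{constants}, and it is the same for all three up to a factor $2$.
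\end{remark}

\begin{remark}
We do not evaluate \eqref{constants} numerically, and we obtain no useful rate of convergence. The function $\beta$ is constant if and only if $\lg Y$ is uniform modulo $1$. The experiments in \cite{We} suggest that it is not constant, but we do not prove this.
\end{remark}

The proof uses three classical ideas: the reversal of heapsort from \cite{SS}, the bijectivity of Sch\"utzenberger's evacuation \cite{Sc}, and the coupling method for propagation of chaos \cite{Sz}. The main new step is to reveal the keys in decreasing order, in the spirit of Fomin's growth diagrams (see \cite{St}). In this order the whole selection phase becomes a Markov process that is stable under small perturbations.

Section \ref{sec:fixed} describes this process for a fixed heap, and Section \ref{sec:random} collects estimates for a random heap. Section \ref{sec:ideal} introduces the limiting model. Theorem \ref{thm:lln} is proved in Section \ref{sec:seq} and Theorem \ref{thm:cost} in Section \ref{sec:cost}.

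\section{A fixed heap}\label{sec:fixed}

\subsection{Reversing a step}

Call a labeling of $T_m$ by $1,\dots,m$ a \emph{near-heap} if the root has key $m$ and keys decrease away from the root within $T_{m-1}$. Step $m$ can be applied to any near-heap. It is a bijection from near-heaps onto pairs $(H,w)$, where $H$ is a heap on $T_{m-1}$ and $1\le w<m$. The inverse moves the key of $w$ to node $m$, moves each key above $w$ one node down the path to $w$, and puts $m$ at the root.

Let $P_m$ be the key of $p(m)$ in $H_m$. The near-heap produced by the inverse is a heap exactly when $K_m<P_m$. By induction, $w_2,\dots,w_m$ determine $H_m$.

\subsection{Stamps}

Fix a threshold $u$ and call the keys $u,\dots,n$ \emph{large}. The nodes holding large keys form a subtree containing the root, and each step $m\ge u$ removes one node from it. If $K_m$ is large, this is node $m$. Otherwise it is the node reached from the root by following larger children for as long as they hold large keys.

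The \emph{stamp} $\tau_x=\tau_x(u)$ is the number of the step that removes $x$ from this subtree. We put $\tau_x=\infty$ if $x$ holds no large key in $H_n$. Each of $u,\dots,n$ occurs once as a stamp, and stamps increase away from the root. We say that $x$ is \emph{blank} if $\tau_x=\infty$ and \emph{dead} if $\tau_x=x$. Otherwise $x<\tau_x$, and $x$ \emph{carries the token} $\tau_x$. For $m\ge u$, token $m$ is present if and only if node $m$ is not dead.

Let $x$ be a node that is not dead. Its \emph{outlet} is the first node $y\ne1$ on the path from $x$ to the root, starting with $x$ itself, such that $y\ge\tau_{p(y)}$. We write $x\to y$. A \emph{kill at $x$} is the following operation.
\begin{itemize}
\item If $x\to y$, each node of the path below $y$ takes the stamp of its parent, and $y$ becomes dead. We say that $y$ \emph{fires}.
\item If $x$ has no outlet, each node of the path takes the stamp of its parent, and the root takes the next smaller stamp not yet used. We call this a \emph{push}.
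\end{itemize}
In both cases the old stamp of $x$ disappears, and tokens move only downwards.

\begin{lemma}\label{lem:stamps}
The stamps $\tau(u)$ arise from $\tau(u+1)$ by the following chain of kills. The first kill is at the position of key $u$ in $H_n$, or equivalently at any node below it. Whenever a node $y$ fires, we have $K_y=u$, the node carrying token $y$ is $w_y$, and the next kill is at $w_y$. The chain ends with a push. All outlets and token positions in the chain can be read from $\tau(u+1)$.
\end{lemma}

\begin{proof}
Let large and $\tau$ refer to the threshold $u+1$, and follow the key $u$, which is the greatest key that is not large. Suppose it sits at $x\ne1$. The parent holds a large key until step $\tau_{p(x)}$.

If $x<\tau_{p(x)}$, then $u$ stays at $x$ until that step and is then promoted. So the new stamp of $x$ is $\tau_{p(x)}$. If $x\ge\tau_{p(x)}$, then node $x$ is deleted first. In this case $K_x=u$, and the new stamp of $x$ is $x$. The key $u$ then sinks past large keys only, so it stops at the node that loses its large key in step $x$. This is the node carrying token $x$. Once $u$ is at the root, it stays there until step $u$.

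A kill that fires $y$ changes only stamps greater than $y$, and the later kills involve only stamps at most $y$. Finally, all nodes below the initial position of $u$ are blank, so starting there has the same effect.
\end{proof}

\section{A random heap}\label{sec:random}

From now on $H_n$ is uniform. We write $C$ and $c$ for positive constants that may change from line to line.

\subsection{Counting}

The first lemma is the counting argument of \cite{SS} in a convenient form. Its constants are absolute.

\begin{lemma}\label{lem:count}
\textup{(i)} Let $\xi_m$ be a function of $w_2,\dots,w_m$. Suppose that the average of $e^{\xi_m}$ over $w_m\in\{1,\dots,m-1\}$ is always at most $3$. Then $\E\exp(\sum_m\xi_m)\le e^{Cn}$, and hence $\E\sum_m\xi_m\le Cn$.

\textup{(ii)} Let $D_m$ be a set of at most $d$ nodes determined by $w_2,\dots,w_{m-1}$. Then
\[
 \E\#\{m:w_m\in D_m\}\le Cn/\log(2+n/d).
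\]
\end{lemma}

\begin{proof}
We have $\sum_x\log z_x=O(n)$, so by \eqref{hook} there are at least $n!\,e^{-Cn}$ heaps. They are encoded injectively by $(n-1)!$ possible sequences $(w_m)$, and the mean of $\exp(\sum\xi_m)$ over all these sequences is at most $3^n$. This and Jensen's inequality give (i). For (ii), assume $1\le d\le n/2$. Take $\xi_m=\frac12\log(n/d)\mathbf 1_{\{w_m\in D_m\}}$ for $m>1+\sqrt{nd}$, and count the other steps trivially.
\end{proof}

The key $P_m$ is either $m$ or the key in $H_{m-1}$ of $p(m)$ or of $p(p(m))$. Also $K_m$ is the key of $w_m$ in $H_{m-1}$. So part (ii) gives
\begin{equation}\label{close}
 \E\#\{m:P_m-K_m\le d\}\le Cn/\log(2+n/d).
\end{equation}

\subsection{The stamp process}

Given the positions of the keys above $u$, formula \eqref{hook} shows that key $u$ is at a given topmost blank node $x$ with probability $z_x/u$. By Lemma \ref{lem:stamps}, the stamps therefore form a Markov chain, in which each chain of kills starts at a uniformly chosen blank node. We attach to it the \emph{record}, the list of the pairs $(y,w_y)$ found so far.

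We run this chain in a continuous time $s$ that decreases from $1$ to $0$. Each blank node \emph{rings} with intensity $1/s$ and then starts a chain of kills. The number of blank nodes at time $s$ is binomial with parameters $n$ and $s$. With probability $1-o(1)$ it stays within $n^{2/3}$ of $ns$ for all $s$. We stop the process if this fails. That changes the expectations estimated below by $o(n)$, and we do not mention it again.

Fix $r\ge2$ and put $\eps=2^{1-r}$. We follow the process for $s\in[\eps,1]$. \emph{From here until the end of Section \ref{sec:seq}, $C$ and $c$ depend only on $r$.} The \emph{height} of a node is $h(x)=\floor{\lg(n/x)}$. All stamps exceed $2^{-r}n$, so a node of height at least $r$ is never an outlet.

Let $x$ have height $l>r$. Its \emph{seeds} are the $2^{l-r-1}$ subtrees rooted $l-r-1$ generations below $x$. Each seed has at most $2^{r+2}$ nodes and a root of height at least $r$. A seed stays blank until its first ring, and this ring causes a push through $x$. The times of the first rings are independent and have densities at least $c$ on $[\eps,1]$. Call $x$ \emph{slow} if some interval of length $2^{-l/2}$ in $[\eps,1]$ contains no first ring of a seed of $x$.

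\begin{lemma}\label{lem:slow}
A node $x$ of height $l>r$ is slow with probability at most $C\exp(-c2^{l/2})$. If neither $x$ nor any of its ancestors is slow, then at each time in $[\eps,1]$ the stamp of $x$ was created during the last $4\cdot2^{-l/2}$ units of time. Here $\infty$ counts as created at time $1$.
\end{lemma}

\begin{proof}
For the first claim, cover $[\eps,1]$ by intervals of length $2^{-l/2}/2$ and use a union bound. For the second, $x$ took the stamp of its parent during the last $2^{-l/2}$ units of time. Repeat this along the path to the root, and note that $\sum_{i\ge0}2^{-i/2}<4$.
\end{proof}

\subsection{Shuffling}

Let $\ell$ be fixed and $n$ large. Let $W=[u,m]$ be an interval of $\ell$ integers in $(2^{-r}n,n]$. Let $\Lambda$ be the set of nodes holding the keys $W$ in $H_m$. It is a subtree containing the root, so its nodes are smaller than $2^\ell$, and none of them is deleted during the steps in $W$. Thus at threshold $u$ the tokens $W$ are all present and occupy $\Lambda$. Call $W$ \emph{clean} if no step $y$ has both $K_y$ and $P_y$ in $W$. Such a step would satisfy $y>m$.

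\begin{lemma}\label{lem:shuffle}
At threshold $u$, condition on $W$ being clean, on $\Lambda$, on the stamps outside $\Lambda$, and on the record. Then the stamps on $\Lambda$ are uniform among the labelings of $\Lambda$ by $W$ that increase away from the root.
\end{lemma}

\begin{proof}
Condition on $\Lambda$, on $(w_y)_{y>m}$ and on $H_m$ outside $\Lambda$. By reversing the steps, we find the positions of the set $W$ and of every other key in each $H_y$ with $y\ge m$. So these data determine everything that the lemma conditions on.

If $W$ is clean, none of the conditions $K_y<P_y$ involves two keys of $W$. Hence every heap ordering of $W$ on $\Lambda$ comes from exactly one heap $H_n$ with the given data, and this ordering is uniform. It determines the order in which the steps in $W$ remove the nodes of $\Lambda$. Reversing these steps recovers the ordering from the order of removal. So we have an injection from decreasing to increasing labelings of $\Lambda$, and it is a bijection because the two sets have the same size.
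\end{proof}

The bijection in this proof is evacuation \cite{Sc}. Cleanness is visible in the stamp process: $W$ is unclean exactly when a key of $W$ fires a node $y$ with $\tau_{p(y)}(m+1)>y$.

Now let $\ell$ be a power of two, and call the intervals $[i\ell,(i+1)\ell)$ \emph{batches}. We modify the process as follows. Whenever a clean batch contained in $(2^{-r}n,n]$ is completed, we redraw its stamps uniformly as in Lemma \ref{lem:shuffle}. By that lemma and the Markov property, \emph{this shuffling changes neither the law of the stamps and the record at the end of a batch nor the law of the final sequence $(w_m)$}. It changes each stamp by less than $\ell$.

\section{An ideal cell}\label{sec:ideal}

Let $j$ be large in terms of $r$, and put $J=\floor{2^{j/4}}$. Divide $(\frac12,1]$ into $J$ equal intervals $I_1,\dots,I_J$, closed on the right. The intervals $2^{-h}I_\kappa$ with $h\ge0$ are called \emph{classes}. They are ordered as on the real line, and all lie below the symbol $\infty$.

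An \emph{ideal cell of type $\kappa$} is a complete binary tree of height $j$. A node of height $h$ has the \emph{deadline} $2^{-h}I_\kappa$. The \emph{entry} of a node is $\infty$, a class (a token), or the symbol $\dagger$ (dead). At time $1$ all entries are $\infty$.

As $s$ decreases to $\eps$, a node with entry $\sigma$ suffers a kill with intensity $\rho_\sigma(s)$, where $\rho_\infty=1/s$ and $\rho_\dagger=0$. Kills act as in Section \ref{sec:fixed}, with two changes. The outlet is the first node $y$ on the path whose parent is dead or has an entry not exceeding the deadline of $y$. In a push, the root of the cell receives the class containing $s$.

It remains to define $\rho_I$ for a class $I=2^{-h}I_\kappa$ with $h<r$. Let $y$ be a node of height $h$ in a cell of type $\kappa$, and let $\sigma_x$ denote the entry of $x$. We require
\begin{equation}\label{rho}
 \rho_I=\frac{\phi_I}{q_I},\qquad\text{where}\quad \phi_I=\E\sum_{x\to y}\rho_{\sigma_x},\quad q_I=\P(y\text{ is not dead}).
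\end{equation}
So tokens of class $I$ disappear at the same relative rate as nodes with deadline $I$ die.

The entry of a living node always exceeds its deadline. Hence $\phi_I$ involves only the $\rho_\sigma$ with $\sigma>I$, and \eqref{rho} determines the intensities recursively from the current laws of the cells. Also $q_I\ge\eps^{2^r}$, since $y$ survives if no kill occurs in its subtree. The forward equations for the $J$ types thus form a finite system of ordinary differential equations with a unique solution on $[\eps,1]$, and the $\rho_I$ are continuous. A node with deadline $I$ cannot die before time $\sup I$. In particular, nodes of height at least $r$ are never outlets.

For a function $g$ on $[0,1]^2$, define
\begin{equation}\label{nu}
 \nu_{r,j}(g)=2^{-j}\sum_{\kappa=1}^J|I_\kappa|\;\E\sum g(\sup I,\sup I').
\end{equation}
The inner sum is over the kills of tokens in a cell of type $\kappa$. Here $I$ is the class of the token and $I'$ is the deadline of its node.

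\begin{lemma}\label{lem:ideal}
For all large $j$, all classes $I\subset(2^{-r},1]$ and all $s\in[\eps,1]$, we have $\rho_I(s)\le C(\sup I-s)_+$.
\end{lemma}

\begin{proof}
We first show that $\rho_I\le C$. Let $2^ja_\kappa(s)$ be the expected intensity of pushes in a cell of type $\kappa$. Put $S(t)=\sup\{a_\kappa(t'):t'\ge t,\ \kappa\le J\}$. A token created at time $t\in I$ is killed at time $s<t$ with density $\mu(t,s)=\phi_I(s)/q_I(t)$.

A cell has at least $2^{j-r}$ nodes of each height $h<r$. By symmetry, for $I=2^{-h}I_\kappa$,
\[
 \phi_I(s)\le C+C\int_{\sup I}^1a_\kappa(t)\mu(t,s)\,dt .
\]
Since $q_I\ge c$, Gronwall's inequality over the classes gives
\begin{equation}\label{phibound}
 \phi_I(s)\le C\exp\bigl(CS(\sup I)\bigr).
\end{equation}

Suppose now that all $\rho_I\le\Gamma$ on an interval $[s_0,1]$, and work on that interval. Put $\bar a=\sum_\kappa|I_\kappa|a_\kappa$. Every kill is a push or a firing. The number of entries $\infty$ in a cell is binomial with parameters $2^{j+1}-1$ and $s$, so their kills contribute at most $1$ to $\bar a$. Hence
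\[
 \bar a(s)\le1+\int_s^1\bar a(t)\mu(t,s)\,dt-\sum_I|I|\phi_I(s)
 \le1+\Gamma\int_s^1\bigl(e^{\Gamma/J}\bar a(t)-1\bigr)_+dt ,
\]
where we used that $q_I(t)\ge e^{-\Gamma/J}$ for $t\in I$. So $\bar a\le2$ if $j$ is large in terms of $\Gamma$.

Let $t_i=2^{-i/2}$, and suppose that $S(t_i)$ is bounded in terms of $r$. By \eqref{phibound}, there is a $C_i$ depending only on $r$ such that, for $s\in(t_{i+1},t_i]$ and every type $\kappa'$,
\[
 a_{\kappa'}(s)\le C_i+\int_s^{t_i}a_{\kappa'}(t)\mu(t,s)\,dt .
\]
Next take a type $\kappa$ none of whose deadlines meets $(t_{i+1},t_i]$. In such a cell, a token created and killed during this interval has no outlet. The first kill in each of the $2^{j-r}$ subtrees of height $r$ is also a push. Therefore
\[
 a_\kappa(s)\ge c+\int_s^{t_i}a_\kappa(t)\mu(t,s)\,dt .
\]
Comparing the two Volterra inequalities gives $a_{\kappa'}\le(C_i/c)a_\kappa$. The lengths $|I_\kappa|$ of these types add up to at least $1/8$, so $\bar a\le2$ bounds $S(t_{i+1})$ in terms of $r$.

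By induction and \eqref{phibound}, we get $\rho_I\le\Gamma_0$ on $[s_0,1]$, with $\Gamma_0$ depending only on $r$. Taking $\Gamma=2\Gamma_0$, continuity extends this bound to $[\eps,1]$.

Finally, $y$ can be an outlet only if its parent is dead or has an entry at most $I$. This requires a kill in the subtree of the parent between the times $\sup I$ and $s$. That subtree has at most $2^{r+1}$ nodes, so the probability is at most $C(\sup I-s)_+$.
\end{proof}

\section{A sequence of random heaps}\label{sec:seq}

\subsection{Outline}

We cut the bottom of $T_n$ into cells and couple each with an ideal cell. There are two obstacles. First, a real token is killed when one particular node fires, whereas an ideal token is killed at an average rate. Shuffling allows us to hide which token belongs to which node. Second, a single disagreement shifts the stamps along a whole path. Most of these stamps are recent, however, and by Lemma \ref{lem:ideal} they are rarely killed. As a result errors grow only by a factor $e^{C\sqrt j}$, while the errors we introduce are of order $2^{-j/4}$.

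Fix powers of two $\ell>k\ge2^j$, and use the shuffled process. We write $o^*(n)$ for a quantity whose ratio to $n$ tends to zero when first $n\to\infty$, then $\ell\to\infty$, and then $k\to\infty$. Constants in $O(\cdot)$ may depend on $r,j,k,\ell$ unless we say otherwise.

A \emph{cell of type $\kappa$} is the subtree of $T_n$ rooted at a node $v$ such that $[v2^j,(v+1)2^j)\subset nI_\kappa$. It is a complete binary tree of height $j$, and its nodes of height $h$ satisfy $x/n\in2^{-h}I_\kappa$. There are $2^{-j}|I_\kappa|n+O(1)$ cells of type $\kappa$. At most $2^{-j}n+O(1)$ nodes lie outside the cells, and only $O(1)$ of these have height less than $r$. The \emph{entry} $\sigma_x$ of a node of $T_n$ is $\infty$ if it is blank, $\dagger$ if it is dead, and otherwise the class containing $\tau_x/n$.

\subsection{Secret tokens}

The intervals $[ik,(i+1)k)$ are called \emph{blocks}. We regard a block both as a set of tokens and as a set of nodes. For each block $V\subset(2^{-r}n,n]$, choose $v\in\{4,5,6,7\}$ whose subtree does not meet $[0.9\min V,\max V]$. This is possible because, in terms of $\lg x$ modulo $1$, the four subtrees occupy four arcs of length less than $1/3$. A token of $V$ is \emph{marked} if it lies in the subtree of $v$ when its batch has been completed and shuffled. From then on its outlet, if it has one, is less than $0.9\min V$.

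Once its batch is complete, a token of $V$ is \emph{secret} until one of the following rules makes it \emph{public}.
\begin{enumerate}
\item[(P1)] Its batch is unclean or is not contained in $(2^{-r}n,n]$, or $V/n$ meets two classes, or the nodes of $V$ are not all in cells.
\item[(P2)] Just after the shuffle, another token of $V$ lies above or below it.
\item[(P3)] It reaches the subtree of $p(y)$ for some $y\in V$.
\item[(P4)] The proportion of marked tokens among the secret tokens of $V$ is below $c_0$, a constant chosen in the next proof. In this case all of them become public.
\end{enumerate}
The tokens of the unfinished batch are never killed, and there are at most $\ell$ of them at a time. We treat them as public until the batch is complete, but do not count them in the next lemma.

\begin{lemma}\label{lem:public}
The expected number of tokens that become public is $o^*(n)$.
\end{lemma}

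\begin{proof}
Rule (P1) concerns $o(n)$ tokens on average, by \eqref{close} with $d=\ell$.

For (P2), put $D=\floor{\frac12\lg\ell}$, and consider tokens $m'<m$ of one block with $m'$ above $m$. In each batch, at most $2^Dk$ such pairs have $m'$ at distance less than $D$ from the root. For the other pairs, $w_m$ and $w_{m'}$ have the same ancestor at distance $D$ from the root, because token $m$ moves only downwards and is killed at $w_m$. This confines $w_m$ to $2kn2^{-D}$ nodes determined by $w_2,\dots,w_{m-1}$. By Lemma \ref{lem:count}(ii), the expected number of tokens concerned is at most $Cnk\bigl(2^D/\ell+1/\log(2+2^D/k)\bigr)=o^*(n)$.

If (P3) applies to token $m$, then $w_m<m$ lies in the subtree of $p(y)$ for some $y$ with $|y-m|<k$. This leaves $O(1)$ possible values of $w_m$, so Lemma \ref{lem:count}(ii) gives $o(n)$.

For (P4), first consider the unshuffled process. With probability $1-o(1)$, at least $cn$ seeds of $v$ are still blank at time $\eps$. As long as that many remain, each new key causes a push through $v$ with conditional probability at least $c$. Two consecutive pushes through $v$ carry the token at the root to $v$. So for a suitable $c_0>0$, at least $4c_0k$ tokens of $V$ are marked, with probability at least $1-Ce^{-ck}-o(1)$. Shuffling does not change this probability.

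Token $y$ survives until time $\eps$ if no node in the subtree of $y$ rings. These events are independent for $y\in V$. So for some $c_1>0$, at least $c_1k$ tokens of $V$ survive, with probability at least $1-Ce^{-ck}$.

Suppose that both events occur and that (P1)--(P3) concern at most $c_0c_1k/4$ tokens of $V$. Then, until (P4) applies, each departure of a secret token changes the marked proportion by at most $2/(c_1k)$. Departures under (P1)--(P3) change it by at most $c_0/2$ in total. As explained just below, a secret token that is killed is uniform among the secret tokens of its block. So the kills contribute a martingale with at most $k$ increments of size at most $C/k$. By Doob's inequality, the proportion falls below $c_0$ with probability at most $C/k$. Summing over the blocks, and using Markov's inequality for (P1)--(P3), completes the proof.
\end{proof}

Consider an observer who sees the rings, the positions of the kills, the nodes that fire, the block of each token and the stamps of the public tokens. Given these observations, \emph{the secret tokens of each block carry the remaining stamps of that block in uniformly random order, independently for different blocks}. This is true after the shuffle by Lemma \ref{lem:shuffle} and (P2). It stays true because, by (P3), the observer can decide every comparison $y\ge\tau_{p(y)}$. A secret stamp therefore affects the observations only when it is looked up, by a firing or by a publication. All intensities below refer to the observer's filtration.

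Let $\lambda_x$ be the intensity of kills at $x$, counting all kills in a chain. Let $f_y=\sum_{x\to y}\lambda_x$ be the intensity with which $y$ fires. A blank node has $\lambda_x=1/s$, and a node carrying the public token $y$ has $\lambda_x=f_y$. Let $V^*$ be the set of stamps of the secret tokens of $V$. By (P3), a chain that kills one of them leaves $V$ for good. Hence
\begin{equation}\label{secret}
 \lambda_x=\frac1{|V^*|}\sum_{y\in V^*}f_y\qquad\text{if $x$ carries a secret token of $V$.}
\end{equation}

\subsection{The coupling}

Put $b=\lceil n/(2^{r+3}k)\rceil$, and call the subtrees rooted at $b,\dots,2b-1$ \emph{regions}. Every cell, and every block in $(2^{-r}n,n]$, lies in one region. A kill is \emph{regular} unless its chain has already made a kill in the same region. Let $\tilde\lambda_x\le\lambda_x$ be the intensity of regular kills at $x$. We claim that
\begin{equation}\label{return}
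 \E\int_\eps^1\sum_x(\lambda_x-\tilde\lambda_x)\,ds=o(n).
\end{equation}
Indeed, each irregular kill corresponds to a different step $m$ whose key $K_m$ is placed in the region of node $m$ at some step $m'\le m$. Let $D_m$ consist of that region and of the positions in $H_{m-1}$ of the keys placed there at steps $m'<m$. Then $w_m\in D_m$, the set $D_m$ is determined by $w_2,\dots,w_{m-1}$, and $\sum_m|D_m|=O(n)$. So $|D_m|\le\sqrt n$ for all but $O(\sqrt n)$ steps, and Lemma \ref{lem:count}(ii) gives \eqref{return}.

We attach to each cell an ideal cell of the same type, with entries $\sigma'_x$ and intensities $\lambda'_x=\rho_{\sigma'_x}$. A regular kill at $x$ is copied to the ideal cell with probability $\min(1,\lambda'_x/\tilde\lambda_x)$, and is then called \emph{common}. Further ideal kills occur with intensity $(\lambda'_x-\tilde\lambda_x)_+$. The ideal cells then have the right intensities, and no two in the same region jump together. So \emph{the ideal cells in one region are independent} and have the law of Section \ref{sec:ideal}. The first ring of each seed in a cell is common, so Lemma \ref{lem:slow} applies to the ideal cell as well.

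A cell is \emph{spoiled} from the moment when one of its nodes of height at least $\sqrt j$, or an ancestor of its root, is seen to be slow. By Lemma \ref{lem:slow}, this happens with probability at most $2^{-j}$ for large $j$.

Give the entries the weights $\omega(\infty)=\omega(\dagger)=1$ and $\omega(I)=j^{-1/2}+(\sup I-s)_+$. Define a metric by
\[
 d(\sigma,\sigma')=\mathbf 1_{\{\sigma\ne\sigma'\}}\bigl(\omega(\sigma)+\omega(\sigma')\bigr).
\]
Lemma \ref{lem:ideal} gives
\begin{equation}\label{lip}
 |\rho_\sigma-\rho_{\sigma'}|\le C\,d(\sigma,\sigma').
\end{equation}
The \emph{potential} of an unspoiled cell is
\[
 \sum_x d(\sigma_x,\sigma'_x)+\#\{x:h(x)\le r,\ \sigma_x\ne\sigma'_x\}.
\]
A spoiled cell has potential $5\cdot2^{j+1}$, which is an upper bound for this expression. Let $\Phi$ be the sum of the potentials of all cells.

Call a node of height at most $r$ in a cell \emph{faulty} if $\sigma_x\ne\sigma'_x$, or if $\sigma'_x$ is the deadline of its children, or if the cell is spoiled. The real and the ideal outlet of $x$ agree unless a node on the path from $x$ to the root of the cell is faulty. Let $M$ be the number of faulty nodes. An ideal cell receives at most $C2^j/J$ tokens of any one class on average, so
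\begin{equation}\label{faulty}
 \E M\le\E\Phi+Cn/J .
\end{equation}

\begin{lemma}\label{lem:rates}
Let $\Delta=\sum_x|\lambda_x-\rho_{\sigma_x}|$, where the sum is over all nodes of $T_n$. Then $\Delta\le C(M+R)$ for a process $R\ge0$ with $\E\int_\eps^1R\,ds=o^*(n)$.
\end{lemma}

\begin{proof}
Blank and dead nodes contribute nothing to $\Delta$. Let $R_1$ be the sum of $\lambda_x+1$ over the nodes carrying public tokens. Each token is killed at most once, so $\E\int R_1\,ds=o^*(n)$ by Lemma \ref{lem:public}. The public tokens contribute at most $CR_1$ to $\Delta$.

Let $V$ be a block with secret tokens, and let $I$ be its class. By \eqref{secret}, these tokens contribute $e_V=\bigl|\sum_{y\in V^*}(f_y-\rho_I)\bigr|$. Let $f'_y$ be the firing intensity of $y$ in the ideal cell, and put
\[
 Z_V=\Bigl|\sum_{y\in V}\bigl(f'_y-\rho_I\mathbf 1_{\{\sigma'_y\ne\dagger\}}\bigr)\Bigr| .
\]
The terms are bounded by $C$ and have mean zero by \eqref{rho}. Terms from different cells are independent. So $\E Z_V\le C\sqrt{2^jk}$. Let $R_2$ be the sum of $Z_V$ over all blocks that lie in one class and consist of nodes in cells. Then $\E R_2=o^*(n)$.

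We pass from $e_V$ to $Z_V$ in three steps. First we add the terms for the public tokens of $V$, which extends the sum to all nodes of $V$ that are not dead. Over all blocks this costs at most $CR_1$. Next we replace each $\lambda_x$ in $f_y$ by $\rho_{\sigma_x}$. This costs at most $\sum_{V'}e_{V'}\Pi(V',V)$ plus a contribution from public tokens, where $\Pi(V',V)$ is the proportion of the secret tokens of $V'$ with outlet in $V$. Finally we replace the real cells by the ideal ones. This changes the term of $y$ only if $p(y)$ or a node in the subtree of $y$ is faulty, and then by at most $C$. Altogether,
\[
 e_V\le\sum_{V'}e_{V'}\Pi(V',V)+b_V,\qquad \sum_Vb_V\le C(M+R_1+R_2).
\]

The matrix $\Pi$ is substochastic, and by (P3) it leads only to lower blocks. By (P4), a walk with transition matrix $\Pi$ at $V'$ either stops or jumps below $0.9\min V'$, with probability at least $c_0$. All blocks lie above $2^{-r}n$, so the walk makes at most $C$ steps on average. Iterating the inequality gives $\sum_Ve_V\le C\sum_Vb_V$. Take $R=R_1+R_2$.
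\end{proof}

\begin{lemma}\label{lem:gronwall}
For large $j$, we have $\sup_{s\in[\eps,1]}\E\Phi(s)\le2^{-j/5}n+o^*(n)$.
\end{lemma}

\begin{proof}
Since $\omega\ge j^{-1/2}$, the unspoiled cells contain at most $\sqrt j\,\Phi$ nodes with $\sigma_x\ne\sigma'_x$. We go through the ways in which $\Phi$ can increase.

(a) The weights grow as $s$ decreases. This increases $\Phi$ at rate at most $2\sqrt j\,\Phi$.

(b) Cells become spoiled. This adds at most $C2^{-j}n$ in expectation.

(c) A common kill has the same outlet in both cells, or none in either. Then the pairs of entries move down together, and the potential can increase in only two ways. First, an unequal pair may move from height $r+1$ to height $r$, which adds $1$. Each such pair does so with intensity at most $C$, so the total rate is at most $C\sqrt j\,\Phi$. Second, a push may bring different entries to the roots of the two cells, which adds at most $4$. By Lemma \ref{lem:slow}, this requires $s$ to be within $5\cdot2^{-j/2}$ of an endpoint of a class. The expected number of ideal kills at such times is at most $CJ2^{-j/2}n$.

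(d) Any other kill occurs in an unspoiled cell. By Lemma \ref{lem:slow}, the tokens at heights at least $\sqrt j$ have weight at most $2j^{-1/2}$, both in the real and in the ideal cell. A kill changes entries along one path, and at most one of the changes involves $\infty$. By the triangle inequality, the potential grows by at most $C\sqrt j$. By \eqref{lip}, the total intensity of these kills is at most
\begin{equation}\label{other}
 \Delta+C\Phi+CM+2\sum_x(\lambda_x-\tilde\lambda_x).
\end{equation}

Now use \eqref{return}, \eqref{faulty} and Lemma \ref{lem:rates}, and recall that $J=\floor{2^{j/4}}$. We obtain
\[
 \E\Phi(s)\le C\sqrt j\int_s^1\E\Phi(t)\,dt+C\sqrt j\,2^{-j/4}n+o^*(n).
\]
By Gronwall's inequality, $\E\Phi(s)\le C\sqrt j\,e^{C\sqrt j}2^{-j/4}n+o^*(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Let $\nu_n(g)$ be the left side of \eqref{lln}, and assume $|g|\le1$. Each kill of a token $m$ at a node $x$ is a step with $w_m=x$. The steps not found by time $\eps$ have $K_m\le2\eps n$. By Lemma \ref{lem:count}(ii), their expected number is at most $C_0n/r$, where $C_0$ is absolute.

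Call a kill \emph{matched} if it is common, its cell is unspoiled, and $\sigma_x=\sigma'_x$. The intensity of all other kills of tokens, real or ideal, is at most a constant times \eqref{other}, plus $C2^{-j}n+O(1)$ for the nodes outside the cells. By the estimates above, their expected number is at most $C2^{-j/5}n+o^*(n)$. In a matched kill, $(m/n,w_m/n)$ is within $1/J$ of the point $(\sup I,\sup I')$ in \eqref{nu}.

Now sum $g(\sup I,\sup I')$ over the ideal kills of tokens. The sum has mean $n\nu_{r,j}(g)+O(1)$. Within each region it is a sum of independent contributions from the cells, whose variances are bounded in terms of $r$ and $j$. So it differs from its mean by $o^*(n)$ in $L^1$.

The law of $\nu_n(g)$ does not depend on $k$ or $\ell$. Hence
\[
 \limsup_{j\to\infty}\;\limsup_{n\to\infty}\;\E|\nu_n(g)-\nu_{r,j}(g)|\le C_0/r .
\]
The numbers $\nu_{r,j}(g)$ are deterministic and do not depend on $n$. Letting $r\to\infty$ shows that $\nu_n(g)$ converges in $L^1$ to a constant, and that the $\nu_{r,j}(g)$ approximate this constant as claimed. The limit is a positive linear functional of $g$ with value $1$ at $g=1$. It is therefore the law of a random vector $(X,Y)$.
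\end{proof}

\section{Convergence of the costs}\label{sec:cost}

A step can save up to $\lg n$ promotions, so Theorem \ref{thm:lln} alone does not determine the costs. We need the following uniform integrability. In this section $C$ is absolute.

\begin{lemma}\label{lem:ui}
$\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\frac1n\E\sum_m\bigl(\lg(m/w_m)-L\bigr)_+=0$.
\end{lemma}

We first refine the counting argument. Fix a small $\delta>0$, and put $d=2\floor{\delta n/2}$. Cut the keys into intervals, called \emph{bins}, either at the multiples of $d$ or at the odd multiples of $d/2$. Let $b_m$ be the number of keys at most $m$ in the bin of $m$. Call step $m$ a \emph{top step} if $K_m$ lies in the same bin as $m$.

\begin{lemma}\label{lem:top}
For either choice of bins,
\[
 \limsup_{n\to\infty}\frac1n\E\sum_{\textup{top steps }m}\Bigl(\log\frac{b_m-1}{w_m}\Bigr)_+\le C\,\frac{\log\log(1/\delta)}{\log(1/\delta)} .
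\]
\end{lemma}

\begin{proof}
The \emph{pattern} of a labeling records the bin of the key at each node. Let $\chi_m$ be the pattern of $H_m$. Let $N(\chi)$ and $N^+(\chi)$ count the heaps and the near-heaps with pattern $\chi$. Let $z_{x,B}$ be the number of keys from bin $B$ in the subtree of $x$. Apply \eqref{hook} to the forest occupied by each bin, with and without the edge above node $m$. This gives
\[
 N^+(\chi_m)\le e^{g_m}N(\chi_m),\qquad g_m=\sum_x\log\frac{z_{x,B}}{z_{x,B}-1},
\]
where $B$ is the bin of $K_m$, and $x$ runs over the proper ancestors of $m$ whose keys in $H_m$ lie in $B$.

The pair $(\chi_{m-1},w_m)$ determines $\chi_m$. By the bijection of Section \ref{sec:fixed}, the numbers $Q_m=N(\chi_{m-1})/N^+(\chi_m)$ therefore form a probability distribution on the pairs $(\chi_{m-1},w_m)$ that can follow $\chi_m$. In a top step, $w_m$ is uniform under this distribution on a set of $b_m-1$ nodes. Let $\xi_m=\frac12\bigl(\log\frac{b_m-1}{w_m}\bigr)_+-\log2$ for top steps, and $\xi_m=0$ otherwise. Then $e^{\xi_m}$ has mean at most $1$ under $Q_m$.

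For each heap $H_n$, the product telescopes to give $N(\chi_n)\prod_mQ_m\ge\exp(-\sum_mg_m)$. Different heaps give different sequences $(\chi_m,w_m)_m$. Hence $\E\exp(\sum\xi_m-\sum g_m)\le1$, and so $\E\sum\xi_m\le\E\sum g_m$. Both the top steps and the steps with $g_m>0$ have $P_m-K_m\le d$. By \eqref{close}, there are at most $Cn/\log(1/\delta)$ of them on average. It remains to bound $\E\sum g_m$.

If the $i$th ancestor $x=\floor{m/2^i}$ appears in $g_m$, then $z_{x,B}\ge i+1$. Put $i_0=\lceil2\lg(1/\delta)\rceil$. The ancestors with $i\le i_0$ contribute at most $\log(i_0+1)$ to $g_m$, which is within the claimed bound after summing.

Now fix $i>i_0$ and $x$, and consider the consecutive steps $m$ with $\floor{m/2^i}=x$. During these steps the quantity $\sum_B\log\max(z_{x,B},i)$ stays in an interval of length $Ci/\delta$. Deleting node $m$ lowers it by at least the contribution of $x$ to $g_m$. The rest of the step raises it by at most $1/i$, and only if $w_m$ lies in the subtree of $x$. That subtree has fewer than $2^{i+1}$ nodes. Summing over $x$ and $i$, and using Lemma \ref{lem:count}(ii), we bound the expected total contribution by
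\[
 \sum_{i_0<i\le\lg n}\Bigl(\frac{Ci}\delta\,\frac n{2^i}+\frac{Cn}{i(\lg n-i+1)}\Bigr)\le C\delta\log(1/\delta)\,n+o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ui}]
For each $m$, one of the two choices of bins has $b_m=m$ or $b_m>d/2$. For that choice, $b_m-1\ge\delta m/3$. If $L\ge\lg(3/\delta)$, the top steps are thus controlled by Lemma \ref{lem:top}. Every other step has $m>d$ and $K_m<m-d/2$.

Let $D_{m,l}$ be the set of nodes of height $l$ whose keys in $H_{m-1}$ are less than $m-d/2$. At the threshold $m-d/2$, these nodes have stamps at least $m$. Apply Lemma \ref{lem:slow} to the unshuffled process, with $\eps<\delta/4$. If $l$ is large in terms of $\delta$, each node of $D_{m,l}$ is slow or has a slow ancestor. Let $\mathcal G$ be the event that $|D_{m,l}|\le ne^{-l^2}$ for all $m>d$ and all $l\ge l_0$. By Lemma \ref{lem:slow} and Markov's inequality, $\limsup_n\P(\mathcal G^c)\to0$ as $l_0\to\infty$.

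For $m>d$, put $\xi_m=l^2/2$ if $w_m\in D_{m,l}$ for some $l\ge l_0$ with $|D_{m,l}|\le ne^{-l^2}$. In all other cases put $\xi_m=0$. Lemma \ref{lem:count}(i) applies when $l_0$ is large. Now $\lg(m/w_m)\le h(w_m)+1$. So for $L\ge l_0$, the expected contribution of the remaining steps on the event $\mathcal G$ is at most $Cn/l_0$.

Lemma \ref{lem:count}(i) also applies to $\xi_m=\frac12\log(m/w_m)$, and shows that $\sum_m\lg(m/w_m)$ has an exponential tail above $Cn$. Hence the contribution on $\mathcal G^c$ is at most $Cn\P(\mathcal G^c)+C$. Let $n\to\infty$, then $L\to\infty$, then $l_0\to\infty$, and finally $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
By Lemma \ref{lem:count}(ii), applied to thin neighborhoods, the law of $(X,Y)$ gives no mass to any line $\{Y=y_0\}$ or $\{Y=2^{-h}X\}$. By Lemma \ref{lem:ui}, the functions $\lg(m/w_m)$ and $\lg(n/w_m)$ are uniformly integrable under the expected empirical measures in \eqref{lln}. So $\E\log(1/Y)<\infty$, and the function $\beta$ in \eqref{constants} is continuous and has period one.

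Theorem \ref{thm:lln} now gives $\sA_n/n\to\alpha$ and $\frac1n\sum_m\floor{\lg((m-1)/w_m)}\to\gamma$ in $L^1$. Let $t_n$ be the fractional part of $\lg n$. Along any subsequence on which $t_n$ converges to some $t$, we have
\[
 \frac{\sB_n}{n}-\floor{\lg n}=\frac1n\sum_m\floor{t_n+\lg(w_m/n)}+o(1)\longrightarrow\E\floor{t+\lg Y}\quad\text{in }L^1 .
\]
Since $\beta$ is continuous, this proves the expansion of $\sB_n$.

Call step $m$ \emph{exceptional} if $w_m$ lies on the path from node $m-1$ to the root. By Lemma \ref{lem:count}(ii), there are $o(n)$ exceptional steps on average. In any other step, the standard implementation makes two comparisons for each promotion, and two more if $w_m$ is internal. In such a step all leaves below $w_m$ are at distance $\eta_m=\floor{\lg((m-1)/w_m)}$ from it. So the bottom-up implementation makes $\floor{\lg w_m}+\eta_m$ comparisons on the way down and $\eta_m+1$ on the way up. In an exceptional step, these counts are wrong by a bounded amount. Therefore, in $L^1$,
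\[
 \sC_n=2\sB_n+2\sA_n+o(n),\qquad \sC_n^*=\sB_n+(1+2\gamma)n+o(n),
\]
which completes the proof.
\end{proof}

\end{document}
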